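\documentclass[aip,jmp,onecolumn,eqsecnum,amsmath,amssymb,reprint,author-numerical]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qn}[1]{[\![#1]\!]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
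\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Stability of a Szeg\H{o}-type asymptotics under optimal decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spatially truncated Fermi projection of a Schr\"odinger operator $-\Delta+V$ on $\R^d$
has the same two-term Szeg\H{o}-type asymptotics as that of the Laplacian under an integral condition on $|V|$.
The potential may be rough and locally singular. The condition holds if $V(x)=o(|x|^{-1}\ln|x|)$ for $d\ge2$
and if $V(x)=o(|x|^{-1})$ for $d=1$, and both rates are optimal. The test functions range over the sharp class
known from the free case, which contains all R\'enyi entropy functions. For entanglement entropies in one
dimension we show that the optimal rate is $o(|x|^{-1}\ln|x|)$.
\end{abstract}

\maketitle

%
\section{Introduction and Results}
%

Szeg\H{o}'s limit theorem governs the growth of large Toeplitz determinants,\cite{Sz} and a jump in the symbol
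adds a logarithmic term to it.\cite{FH} The continuum version of this term was found by Landau and
Widom\cite{LW} in one dimension. In higher dimensions it was conjectured by Widom\cite{Wi} and proved by
Sobolev.\cite{So13,So15} For $H_0:=-\Delta$ in $L^2(\R^d)$, a Fermi energy $E>0$ and the dilates
$\Lambda_L:=L\Lambda$ of a domain as in Assumption~\ref{ass} below, it reads
\begin{equation}\label{eq:widom}
 \tr h\big(1_{\Lambda_L}1_{<E}(H_0)1_{\Lambda_L}\big)
 =N_0(E)h(1)|\Lambda|L^d+\Sigma_0(E)I(h)|\partial\Lambda|L^{d-1}\ln L+o(L^{d-1}\ln L)
\end{equation}
as $L\to\infty$, where
\[
 N_0(E):=\frac{(E/4\pi)^{d/2}}{\Gamma(1+d/2)},\qquad
 \Sigma_0(E):=\frac{2(E/4\pi)^{(d-1)/2}}{\Gamma[(d+1)/2]},\qquad
 I(h):=\frac1{4\pi^2}\int_0^1\dd\lambda\,\frac{h(\lambda)-\lambda h(1)}{\lambda(1-\lambda)}.
\]
Leschke, Sobolev and Spitzer\cite{LSS} obtained \eqref{eq:widom} for piecewise continuous $h$ with $h(0)=0$ and
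H\"older behaviour at $0$ and $1$. This gives the enhanced area law for the entanglement entropy of the free
Fermi gas. We will use \eqref{eq:widom} for polynomials only. Kulikov and Dam Larsen\cite{KL} identified the
essentially largest class of test functions when the Fermi sea is a union of boxes. For general Fermi seas
their eigenvalue bound has an extra logarithm, which was removed by Azimifard.\cite{Az}

Much less is known for $H:=-\Delta+V$. The logarithm disappears in the regime of Anderson
localisation\cite{EPS} and for the planar Landau Hamiltonian.\cite{LSS21,Pf} It persists for smooth periodic
potentials on the line.\cite{PS} Following work of Deleporte and Lambert,\cite{DL} Ma and Zheng\cite{MZ} proved a
semiclassical analogue of \eqref{eq:widom}. In our scaling this concerns smooth confining potentials of the
form $V(x/L)$. For a fixed decaying potential, the best result we know is due to M\"uller and
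Schulte.\cite{MS20,MS23} They show that \eqref{eq:widom} holds with $H$ in place of $H_0$ if $V$ is bounded and
compactly supported. For $d\ge2$ they need a H\"older exponent larger than $1/d$. For $d=1$ they need
$h=h(1-\,\cdot\,)$ and $h(\lambda)=o(\lambda\ln\lambda)$, which excludes the von Neumann entropy.
They expect that the restrictions on $V$ and on the exponent are not needed.

In this paper we remove all these restrictions and determine how slowly $V$ may decay.

\begin{ass}\label{ass}
\textup{(i)} $\Lambda\subset\R^d$ is a bounded Lipschitz domain with $0\in\Lambda$. If $d\ge2$, its boundary is piecewise $C^1$.

\textup{(ii)} $V\in L^1_{\rm loc}(\R^d)$ is real, and for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$\int|V||u|^2\le\varepsilon\|\nabla u\|_2^2+C_\varepsilon\|u\|_2^2$ for all $u\in H^1(\R^d)$.
The operator $H$ is the form sum.
\end{ass}

Part (ii) allows all bounded potentials and all potentials of Kato class. We measure the size of $V$ by
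\begin{equation}\label{eq:V}
 \cV(L):=\mu(\Lambda_L)+\int_1^L\frac{\dd r}{r}\,\mu(\cS_r),\qquad
 \mu(X):=\int_X\dd x\,|V(x)|,\qquad \cS_r:=\{x:\dist(x,\partial\Lambda_L)<r\}.
\end{equation}

\begin{definition}
Let $\HH_d$ be the space of Riemann integrable $h:[0,1]\to\C$ with $h(0)=0$ and
\[
 \sum_{k\in\N}\Big[\Big(1+\frac{k^{d-1}}{\ln^d(k+1)}\Big)\omega_0(k)+\omega_1(k)\Big]<\infty,
\]
where $\omega_0(k):=\sup_{\lambda\le2^{-k}}|h(\lambda)|$ and $\omega_1(k):=\sup_{\lambda\le2^{-k}}|h(1)-h(1-\lambda)|$.
\end{definition}

This is the class of Ref.~\onlinecite{KL}. It admits every H\"older exponent and also logarithmic moduli of continuity.

\begin{theorem}\label{thm:main}
Let $d\in\N$, let Assumption~\textup{\ref{ass}} hold and suppose that $\cV(L)=o(L^{d-1}\ln L)$.
Then, for all $E>0$ and $h\in\HH_d$,
\begin{equation}\label{eq:main}
 \tr h\big(1_{\Lambda_L}1_{<E}(H)1_{\Lambda_L}\big)
 =N_0(E)h(1)|\Lambda|L^d+\Sigma_0(E)I(h)|\partial\Lambda|L^{d-1}\ln L+o(L^{d-1}\ln L).
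\end{equation}
\end{theorem}

On the line, less decay suffices when the volume term is absent.

\begin{theorem}\label{thm:line}
Let $d=1$ and let Assumption~\textup{\ref{ass}} hold. Suppose that $\mu(\Lambda_L)=o(\ln^2L)$ and that
$\mu(\cS_{L^\theta})\to0$ for every $\theta\in\,]0,1[\,$. Then \eqref{eq:main} holds for all $E>0$ and all
$h\in\HH_1$ with $h(1)=0$.
\end{theorem}

The main examples are the R\'enyi functions
$h_\alpha(\lambda):=(1-\alpha)^{-1}\log_2[\lambda^\alpha+(1-\lambda)^\alpha]$, $\alpha>0$, with the von Neumann
function $h_1$ defined as a limit. They belong to $\HH_d$ for all $\alpha$ and $d$. For $h=h_\alpha$, the left-hand side of
\eqref{eq:main} is the entanglement entropy $S_\alpha(H,E,\Lambda_L)$.

\begin{corollary}\label{cor}
Let Assumption~\textup{\ref{ass}} hold. Suppose that $V=V_1+V_2$ with $V_1\in L^1(\R^d)+L^d(\R^d)$ and a bounded $V_2$ such that
$V_2(x)=o(|x|^{-1}\ln|x|)$ as $|x|\to\infty$. Then, for all $d\in\N$, $E>0$ and $\alpha>0$,
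\[
 \lim_{L\to\infty}\frac{S_\alpha(H,E,\Lambda_L)}{L^{d-1}\ln L}=\Sigma_0(E)I(h_\alpha)|\partial\Lambda|.
\]
If $d\ge2$, or if $d=1$ and $V_2(x)=o(|x|^{-1})$, then \eqref{eq:main} holds for all $h\in\HH_d$.
\end{corollary}

The next theorem shows that $o$ cannot be replaced by $O$ in these hypotheses.

\begin{theorem}\label{thm:sharp}
Let $\Lambda$ be as in Assumption~\textup{\ref{ass}}.
\begin{enumerate}
\item[\textup{(i)}] For every $E>0$ there is a bounded $V\ge0$ with $V(x)=O(|x|^{-1}\ln|x|)$ if $d\ge2$, and
$V(x)=O(|x|^{-1})$ if $d=1$, for which \eqref{eq:main} fails with $h=\mathrm{id}$.
\item[\textup{(ii)}] Let $h\in\HH_d$ satisfy $0\le h(\lambda)\le C\lambda(1-\lambda)$ and $I(h)>0$, as $h_\alpha$ does for $\alpha>1$.
There is a bounded $V\ge0$ with $\cV(L)=O(L^{d-1}\ln L)$ for which \eqref{eq:main} fails on a set of energies of positive measure.
\item[\textup{(iii)}] Let $d=1$ and $\Lambda=\,]-1,1[\,$. For all $E,A>0$ there is a bounded $V=O(|x|^{-1}\ln|x|)$ such that
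$\limsup_{L\to\infty}S_\alpha(H,E,\Lambda_L)/\ln L\ge A$ for every $\alpha>0$.
\end{enumerate}
\end{theorem}

The proofs rest on a bound that needs no decay of $V$. We write
\[
 \chi:=1_{\Lambda_L},\quad \chi^c:=1-\chi,\quad P:=1_{<E}(H),\quad P_L:=\chi P\chi,\quad Q_L:=\chi^cP\chi,
\]
and add a subscript $0$ if $V=0$. Let $n(s;A):=\min\{\operatorname{rank}F:\|A-F\|\le s\}$, which for compact $A$ is the number of singular values
$s_j(A)>s$. Since $Q_L^*Q_L=P_L-P_L^2$, the number $n(2^{-k};Q_L)$ counts the eigenvalues $\lambda$ of $P_L$ with
$\lambda(1-\lambda)>4^{-k}$.

\begin{theorem}\label{thm:count}
Under Assumption~\textup{\ref{ass}} there is $C=C(d,\Lambda,E,V)$ such that, for all large $L$ and all $k\in\N$,
\begin{enumerate}
\item[\textup{(i)}] $n(2^{-k};Q_L)\le C\big[kL^{d-1}\ln(2+L/k)+k^d+\cV(L)\big]$,
\item[\textup{(ii)}] $n(2^{-k};Q_L)\le C(k/\ln k)^d$ if $k\ge L^2$,
\item[\textup{(iii)}] $n(2^{-k};Q_L)\le Ck\big[\ln L+\mu(\Lambda_L)^{1/2}\big]$ if $d=1$.
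\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Corollary~\ref{cor} covers Coulomb potentials for $d\ge2$. For entropies on the line it covers Coulomb tails and
Wigner--von Neumann potentials, also at the resonant energy.

(ii) Among test functions that are monotone near $0$ and $1$, the class $\HH_d$ cannot be enlarged even for $V=0$.
Otherwise $I(h)$ diverges or $h(P_{L,0})$ is not of trace class.\cite{KL} We claim no novelty for
Theorem~\ref{thm:count} when $V=0$.\cite{KL,Az}

(iii) For $d\ge2$ and $h(1)=0$, Theorem~\ref{thm:sharp}(ii) shows that the integral condition is sharp. We do not determine
the optimal \emph{pointwise} decay in this case.

(iv) The comparison of $Q_L$ with $Q_{L,0}$ is taken from Refs.~\onlinecite{MS20,MS23}. The passage from polynomials to general $h$
follows Refs.~\onlinecite{LW,KL}, and summing quasi-norms over dyadic scales is familiar from Refs.~\onlinecite{So14,KL,MZ}.
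The ingredient that replaces the kernel estimates of Ref.~\onlinecite{MS20} is Lemma~\ref{lem:BS}. It implies that, on each
dyadic energy scale around $E$, a potential $U$ acts like a perturbation of rank $O(\|U\|_1)$.
\end{remarks}

%
\section{Proof of Theorem~\ref{thm:main}}
%

We fix $E>0$, take $L$ large and put
\[
 a_L:=L^{d-1}\ln L,\qquad w_k:=\sum_{j\le k}\Big(1+\frac{j^{d-1}}{\ln^d(j+1)}\Big)\asymp k+\Big(\frac{k}{\ln(k+1)}\Big)^d.
\]
Constants implied by $\lesssim$ may depend on $d,\Lambda,E,V$ and on any parameter shown as a subscript. We often use
$n(s+s';A+B)\le n(s;A)+n(s';B)$ and $n(s;A)\le s^{-q}\|A\|_q^q$, where $\|\cdot\|_q$ is the Schatten norm.
For $X\subset\R^d$ we set $X_r:=\{x:\dist(x,X)<r\}$. Assumption~\ref{ass} implies $\mu(X)\lesssim|X_1|$, and
$|\cS_r|\lesssim rL^{d-1}$ for $r\le L$.

The following criterion will serve for both Theorems~\ref{thm:main} and~\ref{thm:line}.

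\begin{theorem}\label{thm:crit}
Suppose that the following statements hold for $V$ and for the zero potential. Here $\eta>0$ and $\theta\in\,]0,1[$ are arbitrary
and $\cS:=\cS_{L^\theta}$.
\begin{enumerate}
\item[\textup{(A)}] $n(2^{-k};Q_L)\lesssim w_ka_L$ for all $k$, and $n(2^{-k};Q_L)\lesssim ka_L$ for $k\le L$.
\item[\textup{(B)}] $\lim_{\theta\uparrow1}\limsup_{L\to\infty}a_L^{-1}\,n(\eta;Q_L1_{\cS^c})=0$.
\item[\textup{(C)}] $n\big(\eta;1_{\cS}(P-P_0)\big)=o(a_L)$.
\end{enumerate}
Then \eqref{eq:main} holds for all $h\in\HH_d$ with $h(1)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Theorem~\ref{thm:count}(i) and (ii) give (A), because $k^d\lesssim w_ka_L$ for $k\le L^2$. Lemma~\ref{lem:BC} below gives (B) and (C).
Hence \eqref{eq:main} holds for $h-h(1)\,\mathrm{id}$. For $\mathrm{id}$ it is Lemma~\ref{lem:trace} below.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:crit}}]
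We enlarge the class of test functions in three steps.

\noindent\emph{Step \textup{(i)}. $h(\lambda)=\lambda^{m+1}(1-\lambda)$ with $m\in\N_0$.}\\
Call a uniformly bounded family $A_L$ \emph{negligible} if $n(\eta;A_L)=o(a_L)$ for all $\eta>0$. This property is preserved by
sums, adjoints and multiplication with uniformly bounded families. By (B) and (C), both
\begin{align*}
 Q_L-Q_{L,0}&=\chi^c(P-P_0)1_{\cS}\chi+(Q_L-Q_{L,0})1_{\cS^c},\\
 Q_{L,0}(P_L-P_{L,0})&=Q_{L,0}1_{\cS}(P-P_0)\chi+Q_{L,0}1_{\cS^c}(P_L-P_{L,0})
\end{align*}
are negligible. We have $Q_{L,0}P_{L,0}=(1-\chi^cP_0\chi^c)Q_{L,0}$. A telescoping sum therefore shows that
$Q_LP_L^m-Q_{L,0}P_{L,0}^m$ is negligible, and so is
\[
 A_L:=h(P_L)-h(P_{L,0})=Q_L^*Q_LP_L^m-Q_{L,0}^*Q_{L,0}P_{L,0}^m .
\]
By (A), $n(2^{1-k};A_L)\lesssim w_ka_L$. Dominated convergence gives
$\|A_L\|_1\le\sum_k2^{2-k}n(2^{1-k};A_L)=o(a_L)$, and the claim follows from \eqref{eq:widom}.

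\noindent\emph{Step \textup{(ii)}. $h$ is Riemann integrable and vanishes near $0$ and $1$.}\\
Let $\lambda_j$ be the eigenvalues of $P_L$. By Step (i), the moments of the measures
$a_L^{-1}\sum_j\lambda_j(1-\lambda_j)\delta_{\lambda_j}$ converge to those of
$\Sigma_0(E)|\partial\Lambda|(4\pi^2)^{-1}\dd\lambda$ on $[0,1]$. So the measures converge weakly, and the integrals of the Riemann
integrable function $h(\lambda)/[\lambda(1-\lambda)]$ converge.

\noindent\emph{Step \textup{(iii)}. $h\in\HH_d$ and $h(1)=0$.}\\
Among the eigenvalues with $\lambda(1-\lambda)>4^{-k}$, at most $Cw_ka_L$ lie below $1/2$. At most $Cka_L$ lie above $1/2$.
For $k\le L$ this is (A). For $k>L$ it holds because $P_L$ has only $O(L^d)$ eigenvalues above $1/2$, by Lemma~\ref{lem:window}
with $\delta=\kappa$. If $\lambda(1-\lambda)\le4^{-k}$, then $\lambda$ is within $2^{-k}$ of $0$ or $1$. Summation by parts gives
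\[
 \frac1{a_L}\sum_{j:\,\lambda_j(1-\lambda_j)\le4^{-K}}|h(\lambda_j)|
 \lesssim\sum_{k\ge K}\Big\{[\omega_0(k)-\omega_0(k+1)]w_{k+1}+[\omega_1(k)-\omega_1(k+1)](k+1)\Big\}.
\]
The right-hand side is the tail of a convergent series that does not depend on $L$. In particular, $h(P_L)$ is of trace class.
As $I(h)$ converges absolutely, we conclude by applying Step (ii) to $h\,1_{\{\lambda(1-\lambda)>4^{-K}\}}$ and letting $K\to\infty$.
\end{proof}

We now prepare the lemmas. Let $U$ be any real potential with $|U|\le|V|$, and let $H_U:=-\Delta+U$. We consider $H_U$ on $\R^d$ and also on the
torus $[-R/2,R/2[^{\,d}$, $R\ge1$. In the latter case $U$ must be supported in the central cube $[-R/4,R/4]^d$. A smooth cut-off shows that
Assumption~\ref{ass}(ii) holds on these tori with constants independent of $R$. We fix $M\ge1$ such that
$H_U+M\ge H_0/2+1$ in all cases and set
\[
 D_U:=(H_U+M)^{1/2},\qquad \kappa:=(E+M)^{1/2},\qquad G_U(z):=(H_U-z)^{-1},\qquad p:=-i\nabla .
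\]
Thus $P=1_{[0,\kappa[}(D_V)$. All estimates below are uniform in $U$ and $R$.

We say that $f$ has \emph{range} $\rho$ if $f(t)=\int_{-\rho}^{\rho}\dd\tau\,\hat f(\tau)\cos(\tau t)$ with $\hat f\in L^1$.
Waves propagate with unit speed, so that\cite{CGT}
\begin{equation}\label{eq:fps}
 1_Xf(D_U)=1_Xf(D_{U'})1_{X_\rho}\qquad\text{whenever $U=U'$ on $X_\rho$.}
\end{equation}
If $X_\rho$ lies in the central cube, this operator is the same on $\R^d$ and on the torus. These facts are standard for bounded
potentials. They extend to our setting because $H_{U1_{\{|U|\le j\}}}\to H_U$ in the strong resolvent sense.

On the torus, let $\cN_U(\lambda)$ be the number of eigenvalues of $H_U$ below $\lambda$. A comparison of volumes gives
\begin{equation}\label{eq:shell}
 \#\big\{\xi\in(2\pi/R)\Z^d:\big||\xi|^2-\lambda\big|\le t\big\}\lesssim tR^d
 \qquad\text{for $\lambda\in[E/2,2E]$ and $R^{-1}\le t\le2E+1$.}
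\end{equation}
Finally, we need Macaev's weak-type inequality.\cite{GK,DDPS} Let $K$ be of trace class, with kernel $K(x,y)$, and let $K^\triangle$ have
the kernel $1_{\{x_1>y_1\}}K(x,y)$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:macaev}
 n(s;K^\triangle)\le C\|K\|_1/s\qquad\text{for all $s>0$.}
\end{equation}

\begin{lemma}\label{lem:BS}
On the torus, let $W:=|U|^{1/2}$ and $z=\lambda+i\delta$ with $\lambda\in[E/2,2E]$ and $R^{-1}\le\delta\le1$. Then
$n\big(\eta;WG_0(z)W\big)\lesssim_\eta\|U\|_1$ for every $\eta>0$.
\end{lemma}

\begin{proof}
If $\nu$ is a finite measure, the kernel $W(x)W(y)\int\dd\nu(\xi)\,e^{i\xi\cdot(x-y)}$ is a superposition of kernels of rank one.
Its trace norm is at most $\|\nu\|\|U\|_1$.

Let $a_j(\xi):=\lambda^{-1}(\lambda-|\xi|^2+\xi_j^2)_+\in[0,1]$, which does not depend on $\xi_j$. We have
$|1-\sum_ja_j|\le(d+1)\lambda^{-1}\big||\xi|^2-\lambda\big|$. Hence
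\[
 \frac1{|\xi|^2-z}=\sum_{j=1}^d\frac{a_j(\xi)}{|\xi|^2-z}+b(\xi),\qquad|b(\xi)|\lesssim\frac1{1+|\xi|^2}.
\]
By Assumption~\ref{ass}(ii), $\|Wb(p)1_{\{|p|>K\}}W\|\le\eta/2$ for some $K=K(\eta)$. The part $|p|\le K$ has trace norm $\lesssim_\eta\|U\|_1$.

By symmetry it remains to treat $a_1$. Write $\xi=(\xi_1,\xi')$ and $\zeta:=(z-|\xi'|^2)^{1/2}$ with $\Im\zeta>0$. Where $a_1\ne0$ we have
$|\zeta|\lesssim1$, $a_1\le|\zeta|^2/\lambda$ and $\Im\zeta=\delta/(2\Re\zeta)\gtrsim R^{-1}$. With $t:=x_1-y_1$, the kernel of $a_1(p)G_0(z)$ is
\[
 R^{1-d}\sum_{\xi'}\frac{ia_1}{2\zeta}\,e^{i\xi'\cdot(x'-y')}
 \Big[e^{i\zeta|t|}+\frac{e^{i\zeta(R+t)}+e^{i\zeta(R-t)}}{1-e^{i\zeta R}}\Big],
 \qquad\text{and}\qquad R^{1-d}\sum_{\xi'}\frac{a_1}{|\zeta|}\lesssim1 .
\]
We have $|1-e^{i\zeta R}|\gtrsim1$, and $e^{i\zeta(R\pm t)}=e^{i\zeta(R/2\pm x_1)}e^{i\zeta(R/2\mp y_1)}$ is a product of two factors of
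modulus at most one. So the fraction contributes an operator of trace norm $\lesssim\|U\|_1$. For $\pm t>0$ we have
$e^{i\zeta|t|}=e^{\pm it\Re\zeta-|t|\Im\zeta}$. Each of these two functions of $t\in\R$ is the Fourier transform of a probability measure.
Thus $e^{i\zeta|t|}$ contributes two triangular truncations of operators of trace norm $\lesssim\|U\|_1$, and \eqref{eq:macaev} applies.
\end{proof}

The next lemma is a Birman--Schwinger argument of the kind used for the spectral shift function.\cite{So93}

\begin{lemma}\label{lem:rank}
On the torus the following statements hold.
\begin{enumerate}
\item[\textup{(a)}] $|\cN_U(\lambda)-\cN_0(\lambda)|\lesssim\|U\|_1+R^{d-1}$ for $\lambda\in[E/2,2E]$.
\item[\textup{(b)}] If $z=E\pm i\delta$ and $R^{-1}\le\delta\le1$, then $G_U(z)-G_0(z)=A+B$ with
$\|A\|_1\lesssim\|U\|_1/\delta$ and $\|B\|\lesssim\delta^{-1/2}$.
\end{enumerate}
\end{lemma}

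\begin{proof}
Let $z$ be as in Lemma~\ref{lem:BS}. There is an orthogonal projection $\Pi$ of rank $\lesssim\|U\|_1$ such that $W':=(1-\Pi)W$ and
$T':=W'G_0(z)W'^*$ satisfy $\|T'\|\le1/5$. Put $J:=\sgn U$. The form $U':=W'^*JW'$ differs from $U$ by a form of rank at most
$2\operatorname{rank}\Pi$.

(a) Take $\delta=R^{-1}$. Let $X$ arise from $H_0-\lambda$ by replacing all eigenvalues in $[-\delta,\delta]$ by $\delta$. By \eqref{eq:shell}
this is a change of rank $\lesssim R^{d-1}$. As functions of $H_0$, we have $|X^{-1}-\Re G_0(z)|\le3\Im G_0(z)$. Hence
$\|W'X^{-1}W'^*\|\le4/5$, and $X+sU'$ is invertible for all $s\in[0,1]$. So $X$ and $X+U'$ have equally many negative eigenvalues.
The min-max principle gives (a).

(b) It suffices to consider $z=E+i\delta$. Let $G'$ be the resolvent of $H_0+U'$. The difference $G_U(z)-G'(z)$ has rank $\lesssim\|U\|_1$ and
norm at most $2/\delta$. Moreover,
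\[
 G'(z)-G_0(z)=-\big(W'G_0(\bar z)\big)^*J(1+T'J)^{-1}\,W'G_0(z).
\]
Split each outer factor according to $H_0\le3E$ and $H_0>3E$. The high-energy parts have norm $\lesssim1$. For the low-energy parts,
the squared norm is at most $\|\Im T'\|/\delta\le1/\delta$, and the squared Hilbert--Schmidt norm is $\lesssim\|U\|_1/\delta$ by \eqref{eq:shell}.
The term with two low-energy parts goes into $A$, and the other three form $B$.
\end{proof}

\begin{lemma}\label{lem:func}
Let $\eta>0$, and let $F:\R\to\R$ be continuous with $F(+\infty)=0$ and $F(-\infty)\in\{0,1\}$. On the torus, for
$\rho_0(\eta,F)\le\rho\le R$,
\[
 n\Big(\eta;F\big(\rho(D_U-\kappa)\big)-F\big(\rho(D_0-\kappa)\big)\Big)\lesssim_{\eta,F}\|U\|_1\big(1+F(-\infty)\ln\rho\big).
\]
\end{lemma}

\begin{proof}
For $t\ge0$, the numbers $u=\rho(t-\kappa)$ and $u'=\rho(t^2-\kappa^2)/(2\kappa)$ have the same sign and satisfy $|u'|\ge|u|/2$ and
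$|u-u'|=u^2/(2\kappa\rho)$. So $F(u)-F(u')\to0$ uniformly as $\rho\to\infty$. After rescaling $F$, we may therefore replace
$D_U-\kappa$ by $H_U-E$.

If $F(-\infty)=0$, we approximate $F$ uniformly by a polynomial in $(u\pm i)^{-1}$. Lemma~\ref{lem:rank}(b) with $\delta=1/\rho$ and a
telescoping sum express the resulting difference as an operator of trace norm $\lesssim_{\eta,F}\|U\|_1$ plus one of norm
$\lesssim_{\eta,F}\rho^{-1/2}$. This proves the claim in this case.

If $F(-\infty)=1$, the first case lets us assume $F(u)=1/2-\pi^{-1}\arctan u$. For $\delta_1\in\,]\rho^{-1},1]$ we have
\[
 F\big(\rho(H_U-E)\big)=F\big((H_U-E)/\delta_1\big)-\frac1\pi\int_{1/\rho}^{\delta_1}\dd\delta\,\Re G_U(E+i\delta).
\]
We apply Lemma~\ref{lem:rank}(b) to Riemann sums. The difference of the integrals for $U$ and $0$ is then an operator of trace norm
$\lesssim\|U\|_1\ln\rho$ plus one of norm $\lesssim\delta_1^{1/2}$. Fix $\delta_1$ so that this norm is at most $\eta/4$.
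The first term is now a fixed continuous function of $G_U(-M)$, which we approximate by a polynomial. We have
$G_U(-M)-G_0(-M)=-(WG_U(-M))^*JWG_0(-M)$. Splitting at $|p|=K$ as in Lemma~\ref{lem:BS} gives
$n(\eta';WG_0(-M))\lesssim_{\eta'}\|U\|_1$ for every $\eta'>0$. Another telescoping sum finishes the proof.
\end{proof}

We return to $\R^d$.

\begin{lemma}\label{lem:window}
Let $X$ be a bounded Borel set, $\delta>0$, $l\in\N$ and $r:=(l+1)/\delta$. Then
\[
 n\big(2^{-l};1_X1_{[\kappa-\delta,\kappa+\delta]}(D_U)\big)\lesssim(\delta+\delta^d)|X_r|+\mu(X_r).
\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $\varphi\ge0$ of range $1$ with $\varphi\ge1$ on $[-1,1]$. The function
$g(t):=\varphi((t-\kappa)/\delta)+\varphi((t+\kappa)/\delta)$ has range $1/\delta$, and $g\ge1$ on $[\kappa-\delta,\kappa+\delta]$.
Put $Y:=X_{l/\delta}$ and $B:=1_Yg(D_U)1_Y$. By \eqref{eq:fps}, $1_Xg(D_U)^l=1_XB^l$. The number in question is therefore at most
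$n(2^{-l};B^l)=n(1/2;B)$.

To compute $B$ we may replace $U$ by $U1_{X_r}$ and pass to a large torus. If $\delta$ is below some constant $\delta_0\le1$,
Lemma~\ref{lem:func} with $F=\varphi$ gives $n(1/4;B-1_Yg(D_0)1_Y)\lesssim\mu(X_r)$. Also $\|1_Yg(D_0)\|_2^2\lesssim\delta|Y|$.
This settles small $\delta$.

For $\delta\ge\delta_0$ we only use $|g(t)|\lesssim\min\{1,\delta/t\}$. It implies $\|g(D_U)(H_0+1)^{1/2}\|\lesssim\delta$, so that
$\|g(D_U)1_{\{|p|>K\delta\}}\|\le1/4$ for a constant $K$. Since $\|1_{\{|p|\le K\delta\}}1_Y\|_2^2\lesssim\delta^d|Y|$, we obtain
\begin{equation}\label{eq:large}
 n\big(1/2;g(D_U)1_Y\big)\lesssim\delta^d|Y|. \qedhere
\end{equation}
\end{proof}

Next we smooth the Fermi projection in a way that is adapted to the level $2^{-k}$. Given $k\in\N$, let $q:=k+2d$, and let $\psi$ be the
probability density
\[
 \psi(s):=c\,\Big(\frac{\sin(s/2q)}{s/2q}\Big)^{2q}.
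\]
It has range $1$. The power is at least $1/2$ on $[-1,1]$, so $c\le1$ and $\int_{|s|>u}\psi\le4(2q/u)^{2q-1}$.
With $\Psi(u):=\int_u^\infty\psi$ we define
\[
 \Phi_\rho(t):=\Psi\big(\rho(t-\kappa)\big)-\Psi\big(\rho(t+\kappa)\big),\qquad r_\rho:=1_{[0,\kappa[}-\Phi_\rho .
\]
The function $\Phi_\rho$ is the convolution of $1_{]-\kappa,\kappa[}$ with $\rho\psi(\rho\,\cdot)$. It has range $\rho$ and values in $[0,1]$.
For $t\ge0$ and $m\in\N_0$,
\begin{equation}\label{eq:tail}
 |r_\rho(t)|\le\int_{|s|\ge\rho|t-\kappa|}\psi\le2^{-k-m-2}\qquad\text{if }\ \rho|t-\kappa|\ge u_m:=4q\,2^{m/(4d)} .
\end{equation}
We measure compact operators by
\[
 \qn{A}:=\sum_j\min\big\{1,(2^ks_j(A))^{1/2}\big\}\ \ge\ n(2^{-k};A).
\]
Rotfel'd's inequality\cite{Ro} states that $A\mapsto\sum_j\phi(s_j(A))$ is subadditive for every concave non-decreasing $\phi$ with
$\phi(0)=0$. So $\qn{\cdot}$ is subadditive. It does not increase under multiplication by contractions.

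\begin{lemma}\label{lem:scale}
Let $f=r_\rho$ with $\rho\ge k$, or let $f\in\{\Phi_k,1_{[0,\kappa[}\}$ and $\rho=k$. Then, for bounded $X$,
\[
 \qn{1_Xf(D_U)}\lesssim k|X_\rho|/\rho+\mu(X_\rho).
\]
\end{lemma}

\begin{proof}
Put $\delta:=\kappa u_m/\rho$. In all cases $|f|\le1$ on $[0,\infty[\,$, and $|f(t)|\le2^{-k-m-2}$ if $|t-\kappa|>\delta$.
We apply Lemma~\ref{lem:window} with $l=k+m+1$. Here $r\le\rho$ because $u_m\ge k+m+2$, and $\delta+\delta^d\lesssim2^{m/4}k/\rho$. Thus
\[
 n\big(2^{-k-m};1_Xf(D_U)\big)\lesssim2^{m/4}k|X_\rho|/\rho+\mu(X_\rho).
\]
The claim follows from $\qn{A}\le\sum_{m\ge0}2^{(1-m)/2}n(2^{-k-m};A)$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $k\le\rho\le\rho_*:=L/16$. Let $Y_\sigma$, $\sigma>0$, be one of the families
\[
 \chi\Phi_\sigma(D_V)\chi^c,\qquad\chi\big(\Phi_\sigma(D_V)-\Phi_\sigma(D_{\chi V})\big),\qquad
 \chi^c\big(\Phi_\sigma(D_{\chi V})-\Phi_\sigma(D_0)\big).
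\]
Then $Y_\sigma=1_{\cS_\sigma}Y_\sigma$ and
\[
 \qn{Y_k}+\qn{\chi r_{\rho_*}(D_U)}\lesssim kL^{d-1}+\cV(L),\qquad
 \qn{Y_{\rho_*}-Y_\rho}\lesssim kL^{d-1}\ln(L/\rho)+\cV(L).
\]
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:fps}. By \eqref{eq:V},
\begin{equation}\label{eq:layer}
 \mu(\cS_r)\ln(L/r)\le\cV(L)\qquad\text{for }1\le r\le L .
\end{equation}
So the first estimate is Lemma~\ref{lem:scale} with $X=\cS_k$ and $X=\Lambda_L$. For $k\le\sigma\le\sigma'\le2\sigma$ and $\sigma\le\rho_*$ we have
$\Phi_{\sigma'}-\Phi_\sigma=r_\sigma-r_{\sigma'}$, and Lemma~\ref{lem:scale} with $X=\cS_{2\sigma}$ gives
\[
 \qn{Y_{\sigma'}-Y_\sigma}\lesssim kL^{d-1}+\mu(\cS_{4\sigma})\lesssim kL^{d-1}+\int_{4\sigma}^{8\sigma}\frac{\dd r}r\,\mu(\cS_r).
\]
It remains to sum over $\sigma=2^j\rho<\rho_*$, with $\sigma'=\min\{2\sigma,\rho_*\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:count}(i)} and \textup{(ii)}]
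(i) For $k\le\rho_*$ we apply Lemma~\ref{lem:sum}, with the first family, to
$Q_L^*=Y_k+(Y_{\rho_*}-Y_k)+\chi r_{\rho_*}(D_V)\chi^c$. For $k>\rho_*$, Lemma~\ref{lem:scale} gives $\qn{\chi P}\lesssim k^d$.

(ii) We multiply determinants over dyadic radii, in the spirit of dimension bounds for harmonic functions.\cite{CM}
Let $X^j$ be the centred ball of radius $\rho_j:=2^j\rho_0$, where $\rho_0\asymp L$ and $\Lambda_L\subset X^0$. Put
$l:=\lceil12k/\log_2k\rceil$ and $m:=\lfloor\log_2(l/(\kappa\rho_0))\rfloor$. For $k\ge L^2$ and large $L$ we have $m\ge\frac13\log_2k\ge6$.
For $0\le j<m$ let
\[
 \delta_j:=l/\rho_j\ge\kappa,\qquad g_j(t):=\Big(\frac{\sin(t/2\delta_j)}{t/2\delta_j}\Big)^2,\qquad A_j:=1_{X^j}g_j(D_V)^l=A_j1_{X^{j+1}} .
\]
The function $g_j$ has range $1/\delta_j$. As in the proof of Lemma~\ref{lem:window}, \eqref{eq:large} gives $n(2^{-l};A_j)\le N$ for an
integer $N\asymp l^d$ that does not depend on $j$. Since $\|A_j\|\le1$, Horn's inequality yields
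\[
 s_{2N}(A_0\cdots A_{m-1})^{2N}\le\prod_{j<m}\prod_{i\le2N}s_i(A_j)\le2^{-lmN}.
\]
On $[0,\kappa]$ we have $g_j\ge e^{-(\kappa/\delta_j)^2}$, and so $\prod_jg_j^{-l}\le e^l$ there. Therefore
$\chi P=\chi A_0\cdots A_{m-1}\prod_jg_j(D_V)^{-l}P$ satisfies $s_{2N}(\chi P)\le e^l2^{-lm/2}\le2^{-lm/4}\le2^{-k}$.
\end{proof}

From now on $\psi$, $\Phi_\rho$, $r_\rho$ and $\qn{\cdot}$ are taken with $k=1$. Let $\rho=L^\theta$ with $\theta\in\,]0,1[\,$.
Lemma~\ref{lem:func} with $F=\Psi$, applied to $U1_{\cS_{2\rho}}$ on a large torus, gives
\begin{equation}\label{eq:step}
 n\Big(\eta;1_{\cS_\rho}\big(\Phi_\rho(D_U)-\Phi_\rho(D_0)\big)\Big)\lesssim_\eta\mu(\cS_{2\rho})\ln L
\end{equation}
for large $L$. Here we used \eqref{eq:fps} and $\|\Psi(\rho(D_U+\kappa))\|\to0$.

\begin{lemma}\label{lem:BC}
If $\mu(\cS_{2L^\theta})=o(L^{d-1})$ for all $\theta\in\,]0,1[\,$, then \textup{(C)} holds. If $\cV(L)=o(a_L)$, then this condition
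and \textup{(B)} hold.
\end{lemma}

\begin{proof}
We have $P-P_0=r_\rho(D_V)-r_\rho(D_0)+\Phi_\rho(D_V)-\Phi_\rho(D_0)$. Lemma~\ref{lem:scale} and \eqref{eq:step} give
\[
 n\big(\eta;1_{\cS_\rho}(P-P_0)\big)\lesssim_\eta L^{d-1}+\mu(\cS_{2\rho})\ln L,
\]
which proves (C). If $\cV(L)=o(a_L)$, the condition follows from \eqref{eq:layer}. With the first family of Lemma~\ref{lem:sum},
$1_{\cS_\rho^c}Q_L^*=1_{\cS_\rho^c}\big(Y_{\rho_*}-Y_\rho+\chi r_{\rho_*}(D_V)\chi^c\big)$. Hence
$n(\eta;Q_L1_{\cS_\rho^c})\lesssim_\eta(1-\theta)a_L+\cV(L)$, which proves (B).
\end{proof}

\begin{lemma}\label{lem:trace}
If $\cV(L)=o(a_L)$, then $\tr P_L=N_0(E)|\Lambda|L^d+o(a_L)$.
\end{lemma}

\begin{proof}
We have $\tr P_{L,0}=N_0(E)|\Lambda|L^d$. Since $\|A\|_1\lesssim\qn{A}$ for $\|A\|\le2$, Lemma~\ref{lem:sum} gives
$\|\chi r_{\rho_*}(D_U)\|_1=o(a_L)$. So it suffices to estimate the trace of
\[
 \chi\big(\Phi_{\rho_*}(D_V)-\Phi_{\rho_*}(D_0)\big)=Y_{\rho_*}-Y'_{\rho_*}+Z,\qquad Z:=\Phi_{\rho_*}(D_{\chi V})-\Phi_{\rho_*}(D_0),
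\]
where $Y$ and $Y'$ are the second and third families of Lemma~\ref{lem:sum}.

Let $\rho=L^\theta$ and $\eta\le1/4$. Lemma~\ref{lem:sum} gives $\qn{Y_\rho}\lesssim a_L$ and
$\|Y_{\rho_*}-Y_\rho\|_1\lesssim(1-\theta)a_L+\cV(L)$. By \eqref{eq:step} and \eqref{eq:layer},
\[
 \|Y_\rho\|_1\le n(2\eta;Y_\rho)+\eta^{1/2}\qn{Y_\rho}\le o(a_L)+C\eta^{1/2}a_L .
\]
Letting $\eta\downarrow0$ and $\theta\uparrow1$ after $L\to\infty$, we get $\|Y_{\rho_*}\|_1=o(a_L)$. The same argument applies to $Y'$.

By \eqref{eq:fps}, $Z$ is supported in $(\Lambda_L)_{\rho_*}$ and can be computed on a torus with $R\asymp L$. There,
\begin{equation}\label{eq:count}
 \tr\Phi_\rho(D_U)=\int_\R\dd s\,\psi(s)\sgn(\kappa+s/\rho)\,\cN_U\big((\kappa+s/\rho)^2-M\big).
\end{equation}
Take $\rho=\rho_*$. For $|s|\le cL$, with a small $c>0$, Lemma~\ref{lem:rank}(a) applies. The range $|s|>cL$ contributes $O(1)$, because
$\psi(s)\lesssim|s|^{-4d-2}$ and $\cN_U(t^2-M)\lesssim R^d(1+|t|)^d$. Thus $|\tr Z|\lesssim\mu(\Lambda_L)+L^{d-1}=o(a_L)$.
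\end{proof}

%
\section{Proofs of Theorem~\ref{thm:line} and Corollary~\ref{cor}}
%

Let $d=1$ and $T:=G_V(-M)-\kappa^{-2}$, so that $\|T\|\le1$ and $P=1_{>0}(T)$. Let $T^D$ be the same operator with Dirichlet conditions at
the finitely many points of $\partial\Lambda_L$. It commutes with $\chi$, and $T-T^D$ has rank at most $|\partial\Lambda|$.
Let $f$ be a rational function of degree $m$ without real poles. Writing $f$ as a product of $m$ factors of degree one and telescoping, we see that
\begin{equation}\label{eq:rat}
 f(T)-f(T^D)\quad\text{and}\quad\chi^cf(T)\chi\qquad\text{have rank at most }m|\partial\Lambda| .
\end{equation}
We use Newman's rational functions.\cite{Ne} Rational approximation has been used in a similar way for prolate
eigenvalues.\cite{KRD} For $0<\delta<\gamma$ and $k\in\N$ put
\[
 \zeta(u):=\frac1{1+Z(u)^{2k}},\qquad Z(u):=\prod_{j=0}^{\lceil\log_2(\gamma/\delta)\rceil}\frac{2^j\delta-u}{2^j\delta+u}.
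\]
For $u\in[\delta,\gamma]$ all factors have modulus at most $1$, and one has modulus at most $1/3$. Also $Z(-u)=1/Z(u)$. Therefore
\begin{equation}\label{eq:newman}
 0\le\zeta\le1\ \text{ on }\R,\qquad|\zeta(u)-1_{>0}(u)|\le9^{-k}\ \text{ for }\delta\le|u|\le\gamma,\qquad
 \deg\zeta\lesssim k\big(1+\ln(\gamma/\delta)\big).
\end{equation}
The remaining energies are handled by counting zeros, in the spirit of Craig and Simon.\cite{CS}

\begin{lemma}\label{lem:jensen}
Let $\delta=e^{-t}/L$ with $t$ larger than a constant. Then
$n\big(2^{-k};\chi1_{[-\delta,\delta]}(T)\big)\lesssim k+(\mu(\Lambda_L)+\ln L)/t$.
\end{lemma}

\begin{proof}
The function $f(u):=[2\delta^2/(\delta^2+u^2)]^k$ is at least $1$ for $|u|\le\delta$ and at most $2^{-k}$ for $|u|\ge2\delta$.
By \eqref{eq:rat}, the number in question is at most $2k|\partial\Lambda|$ plus the number of eigenvalues of $T^D\chi$ on $L^2(\Lambda_L)$ in
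$[-2\delta,2\delta]$. These correspond to Dirichlet eigenvalues of $H$ on $\Lambda_L$ within $C\delta$ of $E$.

Consider a component of $\Lambda_L$, translated to $]0,\ell[$ with $\ell\asymp L$. Let $u_z$ solve $-u''+Vu=zu$ with $u(0)=0$ and $u'(0)=1$.
For $|z-E|\le2/L$, variation of constants and Gronwall's lemma give $|u_z|+|u_z'|\le Ce^{C\mu(\Lambda_L)}$. The Volterra equation gives
$|u_z(x)|\ge x/2$ on an interval $[0,c]$. For $z_0:=E+i\delta$ it follows that
\[
 |u_{z_0}(\ell)u_{z_0}'(\ell)|\ge\big|\Im\big(\overline{u_{z_0}}u_{z_0}'\big)(\ell)\big|=\delta\int_0^\ell|u_{z_0}|^2\gtrsim\delta .
\]
We apply Jensen's formula to $z\mapsto u_z(\ell)$ on the disc $|z-z_0|\le1/L$. If $N$ zeros lie within $C\delta$ of $E$, it gives
$N(t-C')\lesssim\mu(\Lambda_L)+\ln L+t$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:count}(iii)}]
Take $\gamma=1$, $\delta=e^{-t}/L$ and $t=\ln L+\mu(\Lambda_L)^{1/2}$. We write
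\[
 Q_L=\chi^c\zeta(T)\chi+\chi^c\big(P-\zeta(T)\big)1_{\{|T|>\delta\}}\chi+\chi^c\big(P-\zeta(T)\big)1_{\{|T|\le\delta\}}\chi .
\]
The first term has rank $\lesssim kt$ by \eqref{eq:rat} and \eqref{eq:newman}. The second has norm at most $9^{-k}$.
Lemma~\ref{lem:jensen}, with $k+1$ in place of $k$, controls the third.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:line}}]
We check the hypotheses of Theorem~\ref{thm:crit}. Theorem~\ref{thm:count}(iii) gives (A), and Lemma~\ref{lem:BC} gives (C).
For (B), let $\rho=L^\theta$ and note that $Q_L1_{\cS_\rho^c}=\chi^cr_\rho(D_V)\chi1_{\cS_\rho^c}$. We linearise $t\mapsto t^{-2}$ at
$t=\kappa$, as in the proof of Lemma~\ref{lem:func}. Up to an error whose norm tends to zero,
\[
 r_\rho(D_V)=1_{>0}(T)-\Psi(-\kappa^3\rho T/2)=1_{>0}(T)F_1(\rho T)+F_2(\rho T).
\]
Here $F_1(u):=(1+u^2)^{-1}$, and $F_2$ is a fixed continuous function that vanishes at $\pm\infty$.

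Given $\eta>0$, choose a rational function $f$ with $\|f-F_2\|_\infty\le\eta$, a number $K\ge1$ with $F_1(K)\le\eta$, and $k$ with $2^{-k}\le\eta$.
Take $\gamma=K/\rho$ and $\delta=L^{\theta-2}$ in \eqref{eq:newman}. The rational function $\zeta(u)F_1(\rho u)+f(\rho u)$ has degree
$\lesssim_\eta1+(1-\theta)\ln L$. Its value at $T$ differs from $r_\rho(D_V)$ by at most $3\eta$ on $\{|T|>\delta\}$, and by a bounded amount on
$\{|T|\le\delta\}$. By \eqref{eq:rat} and Lemma~\ref{lem:jensen} with $t=(1-\theta)\ln L$,
\[
 n\big(C\eta;Q_L1_{\cS_\rho^c}\big)\lesssim_\eta1+(1-\theta)\ln L+\frac{\mu(\Lambda_L)+\ln L}{(1-\theta)\ln L}.
\]
Since $\mu(\Lambda_L)=o(\ln^2L)$, this implies (B).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
We have $\cV(L)\le\int|V|\vartheta_L$, where $\vartheta_L(x):=1+\ln_+\big(L/\max\{1,\dist(x,\partial\Lambda_L)\}\big)$ for $|x|\le CL$ and
$\vartheta_L(x):=0$ otherwise. This weight obeys $\|\vartheta_L\|_\infty\lesssim\ln L$ and $\|\vartheta_L\|_q\lesssim_qL^{d/q}$ for $q<\infty$.

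Let $d\ge2$. By H\"older's inequality, an $L^1$ part of $V$ contributes $O(\ln L)$ and an $L^d$ part contributes $O(L^{d-1})$. With the
exponents $3/2$ and $3$, the part $V_2$ contributes $o(a_L)$. So Theorem~\ref{thm:main} applies.

Let $d=1$. For a small $c>0$ and $r\le cL$, the set $\cS_r$ has distance at least $cL$ from the origin. This yields the hypotheses of
Theorem~\ref{thm:line}. If $V_2=o(|x|^{-1})$, then $\mu(\cS_{cL})\to0$ and $\mu([-CL,CL])=o(\ln L)$. Hence $\cV(L)=o(\ln L)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

%
\section{Proof of Theorem~\ref{thm:sharp}}
%

\begin{proof}[Proof of \textup{(i)}]
Let $V:=\sum_{j\ge1}v_j1_{[b^j,2b^j]^d}$, with $v_j:=Ajb^{-j}$ if $d\ge2$ and $v_j:=Ab^{-j}$ if $d=1$. As $V\ge0$, we may take $M=1$.
The constants below do not depend on $A$, provided that $L$ is large in terms of $A$. Choose $c$ with $[-4c,4c]^d\subset\Lambda$. Put
$L:=2b^J/c$ and $\rho:=cL$, and let $U$ be the sum of the terms with $j\le J$. For a sufficiently large fixed $b$, we have $V=U$ on
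$(\Lambda_L)_\rho$ and $(\operatorname{supp}U)_\rho\subset\Lambda_L$.

Let $\varphi:=\psi*(1+|\cdot|)^{-4d}\asymp(1+|\cdot|)^{-4d}$. The function $g(t):=C\varphi(\rho(t-\kappa))+C\varphi(\rho(t+\kappa))$ has range $\rho$.
For a suitable $C$ it satisfies $g\ge|r_\rho|$ on $[0,\infty[\,$. By \eqref{eq:fps},
\begin{equation}\label{eq:upper}
 \tr P_L\le\tr\{\chi\Phi_\rho(D_0)\}+\tr\{\Phi_\rho(D_U)-\Phi_\rho(D_0)\}+\tr g(D_U),
\end{equation}
where the last two traces are taken on a torus with $R\asymp L$. The first term equals $N_0(E)|\Lambda|L^d+O(L^{d-1})$.

We cut the torus into boxes on which $U$ is constant, using $O(1)$ boxes for each $j$. Dirichlet--Neumann bracketing gives
\[
 \cN_U(\lambda)=\int\dd x\,N_0\big((\lambda-U(x))_+\big)+O(e_L)
\]
uniformly in $\lambda\in[E/2,2E]$. Here $e_L:=L^{d-1}$ if $d\ge2$ and $e_L:=\ln L$ if $d=1$. Other energies contribute $O(1)$ to the last two terms of
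\eqref{eq:upper}, since $\cN_U\le\cN_0$ and $\psi$, $\varphi$ decay fast. It follows that $\tr g(D_U)\lesssim e_L$. By \eqref{eq:count}, the
middle term is at most $-c'Aa_L+Ce_L$ with $c'>0$. For large $A$ we obtain $\tr P_L\le N_0(E)|\Lambda|L^d-a_L$ along $J\to\infty$.
As $I(\mathrm{id})=0$, this contradicts \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We put barriers on the boundary. Such defects are known to lower the entropy of fermionic chains.\cite{EP}
Let $V:=v>0$ on $\bigcup_{j\ge1}\{x:\dist(x,\partial\Lambda_{2^j})<1\}$ and $V:=0$ elsewhere. Since $0\in\Lambda$, we have $\cV(L)=O(a_L)$.
Let $L=2^j$ and $B:=e^{-H}$.

Suppose that $x$ and $y$ lie on different sides of $\partial\Lambda_L$. Every Brownian bridge from $x$ to $y$ meets $\partial\Lambda_L$. The time
it spends in $\cS_1$ is therefore bounded below in terms of its modulus of continuity. The Feynman--Kac formula gives
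$e^{-H/2}(x,y)\le\varepsilon(v)e^{-|x-y|^2/4}$, where $\varepsilon(v)\to0$ as $v\to\infty$, uniformly in $x$, $y$ and $j$. Let $\Gamma$ run through
the intersections of unit cubes with $\Lambda_L$ and with $\Lambda_L^c$. With constants independent of $v$,
\[
 \beta:=\|[\chi,B]\|_1\le2\sum_\Gamma\|\chi^ce^{-H/2}1_\Gamma\|_2\,\|1_\Gamma e^{-H/2}\chi\|_2\lesssim\varepsilon(v)L^{d-1}.
\]
Plancherel's theorem in the variable $s$ gives
\[
 \int_0^1\dd s\,\|\chi^c1_{>s}(B)\chi\|_2^2=\frac1{2\pi}\int_\R\frac{\dd t}{t^2}\,\|\chi^ce^{itB}\chi\|_2^2 .
\]
We have $\|\chi^ce^{itB}\chi\|_2^2\le\beta|t|\min\{1,|t|\}$, which we use for $|t|\le L^2$. For $|t|>L^2$ we use the bound
$\|(e^{itB}-1)\chi\|_2^2\le4|t|^{1/2}\tr\{\chi B^{1/2}\chi\}\lesssim|t|^{1/2}L^d$. The substitution $s=e^{-E}$ yields
\[
 \int_1^2\dd E\,\tr h(P_L)\lesssim_h\int_1^2\dd E\,\|Q_L\|_2^2\lesssim\varepsilon(v)a_L+L^{d-1}.
\]
If \eqref{eq:main} held for almost all $E\in[1,2]$, Fatou's lemma would give $I(h)\lesssim_h\varepsilon(v)$. This is false for large $v$.
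\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We build a continuum version of the rainbow chain of Vitagliano, Riera and Latorre.\cite{VRL} By scaling we may take $E=1$.
Since $h_\alpha(\lambda)\ge\lambda(1-\lambda)$, it suffices to achieve $\|Q_L\|_2^2\ge\lfloor A\ln L\rfloor/9$ along a sequence $L\to\infty$,
for arbitrary $A$.

\noindent\emph{Step \textup{(i)}. The potential.}\\
Consider the transfer matrix of $-u''+vu=u$ over $[0,2\pi]$ as a function of $v\in\operatorname{span}\{1,\cos2x,\sin2x\}$. At $v=0$ it is the
identity. Its derivative there is
\[
 v\mapsto\int_0^{2\pi}\dd x\,v(x)\begin{pmatrix}-\sin x\cos x&-\sin^2x\\ \cos^2x&\sin x\cos x\end{pmatrix},
\]
which maps onto the traceless matrices. So, for small $\sigma$, there is $v_\sigma$ with $\|v_\sigma\|_\infty\lesssim|\sigma|$ and transfer matrix
$\operatorname{diag}(e^\sigma,e^{-\sigma})$. Let $s$ be a function with small slope that is linear on each cell $[2\pi j,2\pi(j+1)]$. On each cell
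we place $v_\sigma$, where $\sigma$ is the increment of $s$ over the cell. Then $Hu=u$ has two solutions bounded by $Ce^{s}$ and $Ce^{-s}$.
Where $s$ is constant they equal $e^s\cos x$ and $e^{-s}\sin x$.

Let $K$ be a large absolute constant and $N:=\lfloor A\ln L\rfloor$. For $|i|\le2N+4$ put $x_i:=2\pi\lfloor L^{1+i/(4N+8)}/2\pi\rfloor$.
For $1\le j\le N+1$ define the plateaus
\[
 J_j:=[x_{2j},x_{2j+1}]\subset\Lambda_L^c,\qquad J_{-j}:=[x_{-2j-1},x_{-2j}]\subset\Lambda_L .
\]
On $J_{\pm j}$ we let $s$ be the constant of sign $\pm(-1)^j$ that is determined by $e^{2|s|}|J_{\pm j}|=m_j:=L^4K^j$.
We set $s:=0$ outside $[x_{-2N-4},x_{2N+4}]$ and interpolate linearly on the remaining ramps.

Neighbouring plateaus have opposite signs, and $|s|\asymp\ln L$ on each of them. Plateaus and ramps near $x$ have length $\asymp x$. Hence the
ramps have slope $\asymp x^{-1}\ln L$, with constants depending on $A$ and $K$. The potential is supported in $[L^{1/2}-2\pi,L^{3/2}]$ and satisfies
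$|V(x)|\lesssim x^{-1}\ln x$. We add up these potentials along a sequence of $L$ so sparse that the supports are disjoint.

\noindent\emph{Step \textup{(ii)}. Entangled pairs.}\\
Fix $j\le N$. Let $u_\pm$ be the solution that has amplitude $e^{|s|}$ on $J_{\pm j}$. Let $e_\pm:=(2/m_j)^{1/2}u_\pm1_{J_{\pm j}}$, which are unit vectors.
Let $\phi$ rise linearly from $0$ to $1$ across $J_{-j-1}$, fall linearly to $0$ across $J_j$, and equal $1$ in between. We smooth its corners on the unit
scale inside these two plateaus and put $f_-:=(2/m_j)^{1/2}\phi u_-$. In what follows, $O(K^{-1/2})$ refers to the $L^2$ norm, with an absolute
constant once $L$ is large.

On $\operatorname{supp}\phi$, the plateaus other than $J_{-j}$ contribute at most $Cm_j/K$ to $\int u_-^2$. The ramps contribute $O(m_j/\ln L)$.
Hence $f_-=e_-+O(K^{-1/2})$. Next, $(H-1)(\phi u_-)=-2\phi'u_-'-\phi''u_-$. On $J_j$ we have $u_-'=\varsigma e^{-2|s|}u_+$ with a sign $\varsigma$, and
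$\phi'=-(1+o(1))/|J_j|$ away from the corners. The contribution of $J_{-j-1}$ has a norm smaller by the factor $K^{-1/2}$. That of the corners is
smaller by a factor $o(1)$. With $\tau:=2/m_j$ we obtain
\[
 (H-1)f_-=\tau\big(\varsigma e_++O(K^{-1/2})\big).
\]
Using $J_{-j}$ and $J_{j+1}$ in the same way, we get $f_+=e_++O(K^{-1/2})$ with $(H-1)f_+=\tau\big(\varsigma e_-+O(K^{-1/2})\big)$. The sign is the
same because $H$ is symmetric. Thus
\[
 \|(H-1\mp\tau)(f_-\pm\varsigma f_+)\|=O(\tau K^{-1/2}).
\]
By the spectral theorem, $P(f_-+\varsigma f_+)$ and $(1-P)(f_--\varsigma f_+)$ are $O(K^{-1/2})$. It follows that
$Pe_-=(e_--\varsigma e_+)/2+O(K^{-1/2})$. For large $K$ we conclude that $|\langle e_+,Q_Le_-\rangle|\ge1/3$. The vectors $e_\pm$ belonging to
different $j$ have disjoint supports, so $\|Q_L\|_2^2\ge N/9$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Sz} G. Szeg\H{o}, Math. Ann. \textbf{76}, 490 (1915).
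\bibitem{FH} M. E. Fisher and R. E. Hartwig, Adv. Chem. Phys. \textbf{15}, 333 (1969).
\bibitem{LW} H. J. Landau and H. Widom, J. Math. Anal. Appl. \textbf{77}, 469 (1980).
\bibitem{Wi} H. Widom, in \emph{Toeplitz Centennial}, Oper. Theory Adv. Appl. \textbf{4}, 477 (1982).
\bibitem{So13} A. V. Sobolev, Mem. Amer. Math. Soc. \textbf{222}, no.~1043 (2013).
\bibitem{So15} A. V. Sobolev, Integral Equations Operator Theory \textbf{81}, 435 (2015).
\bibitem{LSS} H. Leschke, A. V. Sobolev and W. Spitzer, Phys. Rev. Lett. \textbf{112}, 160403 (2014).
\bibitem{KL} A. Kulikov and M. Dam Larsen, ``Sharp estimates for eigenvalues of localization operators with applications to area laws,'' arXiv:2603.23832.
\bibitem{Az} A. Azimifard, ``Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets,'' arXiv:2610.09406.
\bibitem{EPS} A. Elgart, L. Pastur and M. Shcherbina, J. Stat. Phys. \textbf{166}, 1092 (2017).
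\bibitem{LSS21} H. Leschke, A. V. Sobolev and W. Spitzer, Commun. Math. Phys. \textbf{381}, 673 (2021).
\bibitem{Pf} P. Pfeiffer, ``On the stability of the area law for the entanglement entropy of the Landau Hamiltonian,'' arXiv:2102.07287.
\bibitem{PS} B. Pfirsch and A. V. Sobolev, Commun. Math. Phys. \textbf{358}, 675 (2018).
\bibitem{DL} A. Deleporte and G. Lambert, ``Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions,'' preprint (2024).
\bibitem{MZ} P. Ma and D. Zheng, ``Widom asymptotics for spatial compressions of Schr\"odinger spectral projections,'' arXiv:2610.29076.
\bibitem{MS20} P. M\"uller and R. Schulte, Ann. Henri Poincar\'e \textbf{21}, 3639 (2020).
\bibitem{MS23} P. M\"uller and R. Schulte, ``Stability of a Szeg\H{o}-type asymptotics,'' J. Math. Phys. \textbf{64}, 022101 (2023).
\bibitem{So14} A. V. Sobolev, J. Funct. Anal. \textbf{266}, 5886 (2014).
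\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. \textbf{17}, 15 (1982).
\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Theory and Applications of Volterra Operators in Hilbert Space} (Amer. Math. Soc., Providence, 1970), Chap.~III.
\bibitem{DDPS} P. G. Dodds, T. K. Dodds, B. de Pagter and F. A. Sukochev, J. Funct. Anal. \textbf{148}, 28 (1997).
\bibitem{So93} A. V. Sobolev, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{58}, 55 (1993).
\bibitem{Ro} S. Yu. Rotfel'd, Funct. Anal. Appl. \textbf{1}, 252 (1967).
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Invent. Math. \textbf{131}, 257 (1998).
\bibitem{Ne} D. J. Newman, Michigan Math. J. \textbf{11}, 11 (1964).
\bibitem{KRD} S. Karnik, J. Romberg and M. A. Davenport, Appl. Comput. Harmon. Anal. \textbf{55}, 97 (2021).
\bibitem{CS} W. Craig and B. Simon, Duke Math. J. \textbf{50}, 551 (1983).
\bibitem{EP} V. Eisler and I. Peschel, Ann. Phys. (Berlin) \textbf{522}, 679 (2010).
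\bibitem{VRL} G. Vitagliano, A. Riera and J. I. Latorre, New J. Phys. \textbf{12}, 113049 (2010).
\end{thebibliography}

\end{document}
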